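\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[propn]{Definition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\khat}{\widehat{\noise}}
\newcommand{\Til}{\mathsf{T}}
\newcommand{\Dil}{\mathsf{D}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Exps}{\mathcal{E}}
\newcommand{\Step}{\mathbb{S}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Rplus}{\Real_+}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Zplus}{\mathbb{Z}_+}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\otul}{\mathbin{\underline{\otimes}}}
\newcommand{\otol}{\mathbin{\overline{\otimes}}}
\newcommand{\rd}{\mathrm{d}}
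\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[Quantum random walks and Gronwall's inequality]
{Strong convergence of quantum random walks\\ via Gronwall's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Belton, Gnacik and
Lindsay on the convergence of scaled quantum random walks to quantum
stochastic cocycles, with all of its refinements. Between exponential
vectors, a walk solves an integral equation close to the one which defines
the cocycle, and one application of Gronwall's inequality compares the two.
Neither the semigroup decomposition nor any product formula is needed. The
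argument also gives a rate of convergence for matrix elements, and shows that
the basic hypothesis of the theorem is necessary.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The approximation of quantum stochastic evolutions by quantum random walks, a
noncommutative counterpart of Donsker's theorem, has been studied since the
1980s. Parthasarathy proved convergence of matrix elements (\cite{Par}), and
Lindsay and Parthasarathy obtained strong convergence of flows after
embedding the walks in Fock space (\cite{LiP}). Attal and Pautrat, for whom a
walk models repeated quantum interactions, reached their limit theorem by
projecting quantum stochastic integrals onto toy Fock space (\cite{AtP}).
Belton weakened their hypotheses by expanding both the walk and its limit in
iterated integrals (\cite{Bel}), and Das and Lindsay carried the theory over
to Banach algebras (\cite{DL2}). For unitary walks and finite-dimensional
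noise, Bouten and van Handel admitted unbounded coefficients by means of the
Trotter--Kato theorem (\cite{BvH}).

For bounded generators and noise of arbitrary dimension, the simplest earlier
treatment known to us is that of Belton, Gnacik and Lindsay (\cite{BGL},
Theorem 4.3). They write each matrix element of the limit as a product of
semigroups (\cite{LW2}), cut the walk into corresponding blocks and boundary
terms, and apply a uniform version of Euler's exponential formula to each
block. To pass to stronger topologies they invoke Skeide's totality theorem
(\cite{Ske}), the strong continuity of the cocycle and of its adjoint, and a
lemma converting uniform weak convergence into uniform strong convergence.

Here their theorem is proved in full (Theorem~\ref{thm: main}) with none of
these tools. A matrix element $Z$ of the limit and the corresponding matrix
element $Z^h$ of the walk satisfy
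\[
Z_t = Z_0 + \int_0^t Z_r \, a(r) \, \rd r
\quad \text{and} \quad
Z^h_t = Z_0 + \int_0^{h \lfloor t/h \rfloor} Z^h_r \, a_h(r) \, \rd r .
\]
The first equation is the definition of a weak solution, and the second is
the recursion which defines the walk. The hypothesis of the theorem makes
$a_h$ tend to $a$ in $L^1[0,T]$, so Gronwall's inequality gives convergence
on the whole of $[0,T]$ at once. Two further observations dispose of the
refinements. The hypothesis passes from total sets to their linear spans, for
which the density of the exponential domain is evident. Also, uniformity in
time may be tested along convergent sequences of times, and then weak
continuity of the limit is enough. The only facts borrowed from quantum
stochastic calculus are the existence of the limit process and the standard
criteria for it to be quasicontractive, isometric or coisometric; these are
assumed in~\cite{BGL} too.

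The ingredients have precedents. Testing walks against exponential vectors
goes back to~\cite{Par}, and a step-by-step comparison of the walk with a
projection of its limit underlies Theorem 13 of~\cite{AtP}. The computation
of a single step, and its estimation by averaging, are essentially those of
Lemma 4.1 of~\cite{BGL}; both are carried out below. Closest to our viewpoint
is Remark (iii) after Theorem 4.3 of~\cite{BGL}, which sketches how the first
part of that theorem follows from a product formula for evolutions in Banach
algebras (\cite{DL1}, Theorem 3.2). The estimate which replaces both product
formulae here is the classical one for Euler's method (see~\cite{HNW},
Chapter I). Our contribution is to show that, applied directly to the weak
form of the equation, it suffices.

\medskip
\emph{Outline}.
Section~\ref{section: cocycles} describes the limit processes and their
integral equation. Section~\ref{section: walks} does the same for walks.
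Section~\ref{section: convergence} contains the convergence theorem, followed
by its converse.

\medskip
\emph{Notation}.
We largely follow~\cite{BGL}. Throughout, $\init$ and $\noise$ are arbitrary
complex Hilbert spaces, and inner products are linear in their second
argument. Set $\khat := \Comp \oplus \noise$ and $\wh{c} := (1,c) \in \khat$
for $c \in \noise$. The orthogonal projection from
$\init \ot \khat = \init \oplus (\init \ot \noise)$ onto its second summand is
written $\Delta$, and $\Delta^\perp := I - \Delta$. For a Hilbert-space vector
$x$, the map $u \mapsto u \ot x$ on $\init$ is written $E_x$, and
$E^x := (E_x)^*$. We use $\otul$ for algebraic tensor products, $\otol$ for
ultraweak ones, and $B(\mathsf{H})_*$ for the space of normal functionals on
$B(\mathsf{H})$.

\section{Quantum stochastic cocycles}
\label{section: cocycles}

In this section we collect the little that is required about the limit
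processes. A full account of quantum stochastic (QS) calculus is given
in~\cite{L1}.

For an interval $C \subset \Rplus$, let $\Fock_C$ be the symmetric Fock space
over $L^2(C;\noise)$, and put $\Fock := \Fock_{\Rplus}$. The exponential
vectors $\ve(f) := ( (n!)^{-1/2} f^{\ot n} )_{n \ges 0}$ are total in
$\Fock$. They satisfy $\ip{\ve(f)}{\ve(g)} = e^{\ip{f}{g}}$, so $\ve$ is
continuous. A partition of $\Rplus$ into finitely many intervals $C$
identifies $\Fock$ with $\bigotimes_C \Fock_C$, and $\ve(f)$ with
$\bigotimes_C \ve(f|_C)$.

For a set $\Dil \subset \noise$ containing $0$, let $\Step_\Dil$ consist of
the right-continuous, compactly supported step functions $\Rplus \to \Dil$,
and put $\Exps_\Dil := \Lin \{ \ve(f) : f \in \Step_\Dil \}$. If $\Dil$ is a
dense \emph{subspace} of $\noise$ then $\Step_\Dil$ is dense in
$L^2(\Rplus;\noise)$, and so $\Exps_\Dil$ is dense in $\Fock$.

Let $F \in B(\init \ot \khat)$. A \emph{weakly regular weak solution} of the
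QS differential equation
\begin{equation}
\label{eqn: QSDE}
X_0 = I, \qquad \rd X_t = X_t \, \rd \Lambda_F(t)
\end{equation}
is an adapted family $(X_t)_{t \ges 0}$ of operators in $\init \ot \Fock$,
with domain $\init \otul \Exps_\noise$, having the following property. For
all $f, g \in \Step_\noise$, the \emph{matrix elements}
$Z_t := E^{\ve(f)} X_t E_{\ve(g)}$ are bounded operators on $\init$, locally
bounded and weakly continuous in $t$, and, in the weak sense,
\begin{equation}
\label{eqn: cocycle}
Z_t = e^{\ip{f}{g}} I + \int_0^t Z_r \, a(r) \, \rd r,
\quad \text{where} \quad
a(r) := E^{\wh{f(r)}} F E_{\wh{g(r)}} .
\end{equation}
Since $a$ is a step function, $Z$ is then locally Lipschitz in norm, and the
integral is a norm-convergent Riemann integral.

The next result originates with Hudson and Parthasarathy (\cite{HuP}). In it,
$F_1 \lhd F_2$ stands for $F_1 + F_2 + F_1 \Delta F_2$, and bounded operators
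are identified with their continuous extensions.

\begin{thm}[\cite{Fag}, \cite{LW1}; see also \cite{L1}, \cite{L2}]
\label{thm: QSDE}
For each $F \in B(\init \ot \khat)$, equation~\eqref{eqn: QSDE} has exactly
one weakly regular weak solution $X^F$. If
$F^* \lhd F \les 2 \beta \Delta^\perp$, where $\beta \in \Real$, then
$\norm{X^F_t} \les e^{\beta t}$ for all $t$. If $F^* \lhd F = 0$ then every
$X^F_t$ is an isometry, and if $F \lhd F^* = 0$ then every $X^F_t$ is a
coisometry.
\end{thm}

In each of these three cases $X^F$ is a QS cocycle, but the cocycle identity
plays no part below.

\section{Embedded quantum random walks}
\label{section: walks}

In this section we define the walks, directly on Fock space, and derive their
version of~\eqref{eqn: cocycle}.

Given $h > 0$, divide $\Rplus$ into the \emph{cells} $C_n := [nh, (n+1)h[$
($n \in \Zplus$), and define isometries
\[
J_n : \khat \to \Fock_{C_n}, \quad
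(z, c) \mapsto ( z, \, h^{-1/2} 1_{C_n} c, \, 0, \, 0, \ldots ).
\]

\begin{defn}
For $G \in B(\init \ot \khat)$, let $G_{(n)} \in B(\init \ot \Fock)$ act as
$(I \ot J_n) G (I \ot J_n)^*$ on $\init \ot \Fock_{C_n}$ and as the identity
on the remaining tensor factors. The \emph{embedded quantum random walk} with
generator $G$ and step $h$ is
\[
X^{h,G}_t := G_{(0)} G_{(1)} \cdots G_{(\lfloor t/h \rfloor - 1)}
\qquad (t \in \Rplus),
\]
the empty product being $I$. In particular
$\norm{X^{h,G}_t} \les \norm{G}^{\lfloor t/h \rfloor}$.
\end{defn}

Generators are scaled by the map $s_h$ on $B(\init \ot \khat)$ given by
\[
s_h(Q) := ( h^{-1/2} \Delta^\perp + \Delta ) \, Q \,
( h^{-1/2} \Delta^\perp + \Delta ).
\]

\begin{lemma}
\label{lemma: walk}
Let $h > 0$, $G \in B(\init \ot \khat)$ and $f, g \in \Step_\noise$. Write
$c_n$, $d_n$ and $\gamma_n$ for the means over $C_n$ of $f$, $g$ and
$\ip{f(\cdot)}{g(\cdot)}$, and define $a_h : \Rplus \to B(\init)$ by
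\begin{equation}
\label{eqn: ah}
I + h \, a_h(r) =
e^{-h \gamma_n}
\Big( \big( 1 + h \ip{c_n}{d_n} \big) I
+ h \, E^{\wh{c_n}} s_h(G - I) E_{\wh{d_n}} \Big)
\qquad (r \in C_n).
\end{equation}
Then $Z^h_t := E^{\ve(f)} X^{h,G}_t E_{\ve(g)}$ satisfies
\begin{equation}
\label{eqn: walk}
Z^h_t = e^{\ip{f}{g}} I
+ \int_0^{h \lfloor t/h \rfloor} Z^h_r \, a_h(r) \, \rd r
\qquad (t \in \Rplus).
\end{equation}
\end{lemma}

\begin{proof}
Split off the $n$th cell: $\Fock = \Fock' \ot \Fock_{C_n}$,
$\ve(f) = x' \ot x$ and $\ve(g) = y' \ot y$. Then $X^{h,G}_{nh} = Y \ot I$ for
some $Y \in B(\init \ot \Fock')$, whereas $G_{(n)}$ acts trivially on
$\Fock'$. Thus, with $R := E^{x'} Y E_{y'}$,
\[
Z^h_{nh} = \ip{x}{y} R = e^{h \gamma_n} R
\quad \text{and} \quad
Z^h_{(n+1)h} = R \, E^{J_n^* x} G E_{J_n^* y}.
\]
Now $J_n^* x = (1, \sqrt{h} \, c_n)$ and $J_n^* y = (1, \sqrt{h} \, d_n)$, so
writing $G = I + (G - I)$ shows that $E^{J_n^* x} G E_{J_n^* y}$ is the large
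bracket in~\eqref{eqn: ah}. As $Z^h$ and $a_h$ are constant on $C_n$,
\[
Z^h_{(n+1)h} - Z^h_{nh} = h \, Z^h_{nh} \, a_h(nh)
= \int_{C_n} Z^h_r \, a_h(r) \, \rd r .
\]
Summing over $0 \les n < \lfloor t/h \rfloor$ gives~\eqref{eqn: walk}.
\end{proof}

\section{Convergence}
\label{section: convergence}

In this section we compare~\eqref{eqn: walk} with~\eqref{eqn: cocycle}. Recall
Gronwall's inequality: if $u : [0,T] \to \Rplus$ is bounded and measurable,
and $u(t) \les \alpha + M \int_0^t u$ for all $t$, with constants
$\alpha, M \ges 0$, then $u(t) \les \alpha e^{Mt}$ for all $t$.

\begin{thm}
\label{thm: main}
Let $F, G_h \in B(\init \ot \khat)$ \textup{(}$h > 0$\textup{)}. Assume that
\begin{equation}
\label{eqn: hyp}
\lim_{h \to 0}
\big\| E^{\wh{c}} \big( s_h(G_h - I) - F \big) E_{\wh{d}} \big\| = 0
\qquad (c \in \Til', \ d \in \Til),
\end{equation}
where $\Til'$ and $\Til$ are total in $\noise$ and both contain $0$. Then,
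with $\Dil' := \Lin \Til'$ and $\Dil := \Lin \Til$,
\begin{equation}
\label{eqn: conclusion}
\lim_{h \to 0} \sup_{t \in [0,T]}
\big\| E^{\ve'} \big( X^{h,G_h}_t - X^F_t \big) E_{\ve} \big\| = 0
\qquad (\ve' \in \Exps_{\Dil'}, \ \ve \in \Exps_{\Dil}, \ T \in \Rplus).
\end{equation}
Under further assumptions the convergence is stronger.
\begin{enumerate}
\item[(a)]
If $\sup_{h > 0, \, t \in [0,T]} \norm{G_h}^{\lfloor t/h \rfloor}$ is finite
for every $T \in \Rplus$, and $F^* \lhd F \les 2 \beta \Delta^\perp$ for some
$\beta \in \Real$, then
\[
\lim_{h \to 0} \sup_{t \in [0,T]}
\big\| (\id_{B(\init)} \otol \varphi) \big( X^{h,G_h}_t - X^F_t \big) \big\|
= 0
\qquad (\varphi \in B(\Fock)_*, \ T \in \Rplus).
\]
\item[(b)]
If $\norm{G_h} \les 1$ for all $h$, and $F^* \lhd F = 0$, then
\[
\lim_{h \to 0} \sup_{t \in [0,T]}
\big\| \big( X^{h,G_h}_t - X^F_t \big) \xi \big\| = 0
\qquad (\xi \in \init \ot \Fock, \ T \in \Rplus).
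\]
\item[(c)]
If $\norm{G_h} \les 1$ for all $h$, and $F \lhd F^* = 0$, then
\[
\lim_{h \to 0} \sup_{t \in [0,T]}
\big\| \big( X^{h,G_h}_t - X^F_t \big)^* \xi \big\| = 0
\qquad (\xi \in \init \ot \Fock, \ T \in \Rplus).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $X := X^F$, $X^h := X^{h,G_h}$ and $F_h := s_h(G_h - I)$. If
$c = \sum \lambda_i b_i$ then
$\wh{c} = \sum \lambda_i \wh{b_i} + (1 - \sum \lambda_i) \wh{0}$,
so~\eqref{eqn: hyp} holds for all $c \in \Dil'$ and $d \in \Dil$. Take
$T \in \Rplus$, $f \in \Step_{\Dil'}$ and $g \in \Step_{\Dil}$. These
functions have finite range, so
\[
\delta_h :=
\max_{c \in \Ran f, \, d \in \Ran g}
\big\| E^{\wh{c}} ( F_h - F ) E_{\wh{d}} \big\| \to 0
\quad \text{as } h \to 0.
\]
Let $h$ be so small that $h + \delta_h \les 1$. We use the notation
of~\eqref{eqn: cocycle} and of Lemma~\ref{lemma: walk}, with $G = G_h$.
Implied constants depend only on $F$, $f$, $g$ and $T$.

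The operator $E^{\wh{c_n}} ( F_h - F ) E_{\wh{d_n}}$ is a convex combination
of those defining $\delta_h$, so its norm is at most $\delta_h$. Since $c_n$,
$d_n$ and $\gamma_n$ are $O(1)$, expanding the exponential
in~\eqref{eqn: ah} gives
\[
a_h(r) = E^{\wh{c_n}} F E_{\wh{d_n}}
+ \big( \ip{c_n}{d_n} - \gamma_n \big) I + O(h + \delta_h)
\qquad (r \in C_n).
\]
Hence $\norm{a_h(r)} \les M$, for a constant $M$ independent of $h$ and $r$.
Moreover $a_h = a + O(h + \delta_h)$ on every cell where $f$ and $g$ are
constant. Each other cell contains a jump of $f$ or $g$, so together these
have length $O(h)$. Therefore
$\int_0^T \norm{a_h(r) - a(r)} \, \rd r = O(h + \delta_h)$.

Now subtract~\eqref{eqn: cocycle} from~\eqref{eqn: walk}. For $t \in [0,T]$
and $\tau := h \lfloor t/h \rfloor$,
\[
Z^h_t - Z_t =
\int_0^\tau ( Z^h_r - Z_r ) \, a_h(r) \, \rd r
+ \int_0^\tau Z_r \big( a_h(r) - a(r) \big) \, \rd r
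- \int_\tau^t Z_r \, a(r) \, \rd r .
\]
The first term has norm at most $M \int_0^t \norm{Z^h_r - Z_r} \, \rd r$. The
other two are $O(h + \delta_h)$, because $Z$ is bounded on $[0,T]$. By
Gronwall's inequality,
\begin{equation}
\label{eqn: rate}
\sup_{t \in [0,T]} \norm{ Z^h_t - Z_t } = O(h + \delta_h),
\end{equation}
and~\eqref{eqn: conclusion} follows by sesquilinearity.

(a)
By the hypotheses and Theorem~\ref{thm: QSDE}, $X^h_t - X_t$ is bounded
uniformly in $h > 0$ and $t \in [0,T]$. Since
$\norm{ (\id_{B(\init)} \otol \varphi)(Y) } \les \norm{\varphi} \, \norm{Y}$,
the functionals $\varphi$ for which the conclusion holds form a closed
subspace of $B(\Fock)_*$. By~\eqref{eqn: conclusion} and the density of
$\Exps_{\Dil'}$ and $\Exps_\Dil$, this subspace contains every vector
functional $A \mapsto \ip{x}{Ay}$. It is therefore all of $B(\Fock)_*$.

(b) and (c).
As $[0,T]$ is compact, it is enough to take sequences $h_j \to 0$ and
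$t_j \to t$ in $[0,T]$, and to show that $X^{h_j}_{t_j} - X_{t_j}$, or in
case (c) its adjoint, tends strongly to $0$. By~\eqref{eqn: rate} and the
continuity of $Z$, both $Z^{h_j}_{t_j}$ and $Z_{t_j}$ tend to $Z_t$, for every
choice of $f \in \Step_{\Dil'}$ and $g \in \Step_\Dil$. By density, the two
sequences of contractions $(X^{h_j}_{t_j})$ and $(X_{t_j})$ thus both tend to
$X_t$ in the weak operator topology, and their adjoints tend to $X_t^*$. But
contractions $A_j$ which tend weakly to an isometry $V$ tend to it strongly:
\[
\norm{ (A_j - V) \xi }^2 \les 2 \re \ip{V \xi}{ (V - A_j) \xi } \to 0 .
\]
Apply this to both sequences with $V = X_t$ in case (b), and to both
sequences of adjoints with $V = X_t^*$ in case (c).
\end{proof}

\begin{rems}
(i)
Theorem 4.3 of~\cite{BGL} is the above statement,
with~\eqref{eqn: conclusion} asserted on the subspaces
$\Exps_{\Til'} \subset \Exps_{\Dil'}$ and $\Exps_\Til \subset \Exps_\Dil$.
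Working on the larger spaces is what makes the totality theorem
of~\cite{Ske} unnecessary.

(ii)
When $\noise = \{0\}$, the first part of the theorem says that
$(I + h F_h)^{\lfloor t/h \rfloor} \to e^{tF}$, locally uniformly in $t$,
whenever $F_h \to F$. Thus every proof of the theorem must establish or quote
Euler's formula. Here it is obtained together with the general case.

(iii)
By~\eqref{eqn: rate}, if the quantities in~\eqref{eqn: hyp} are $O(h)$ then so
are those in~\eqref{eqn: conclusion}. This order cannot be improved: for
$\init = \Comp$, $\noise = \{0\}$, $F = 1$ and $G_h = 1 + h$, the error at
time $h/2$ is $e^{h/2} - 1$.
\end{rems}

The same two integral equations show that the basic hypothesis cannot be
weakened.

\begin{propn}
Let $F, G_h \in B(\init \ot \khat)$ \textup{(}$h > 0$\textup{)} and
$c, d \in \noise$, and put $f := 1_{[0,1[} \, c$ and $g := 1_{[0,1[} \, d$. If
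$E^{\ve(f)} ( X^{h,G_h}_t - X^F_t ) E_{\ve(g)} \to 0$ in norm as $h \to 0$,
uniformly for $t \in [0,1]$, then
$E^{\wh{c}} ( s_h(G_h - I) - F ) E_{\wh{d}} \to 0$ in norm.
\end{propn}

\begin{proof}
Put $\gamma := \ip{c}{d}$. As $Z$ is continuous and $Z_0 = e^\gamma I$, we may
fix $t \in \, ]0,1[$ for which $S := \int_0^t Z_r \, \rd r$ is invertible. By
assumption $S_h := \int_0^{h \lfloor t/h \rfloor} Z^h_r \, \rd r$ tends to
$S$, and so is invertible for small $h$. The functions $a$ and $a_h$ are
constant on the respective ranges of integration, so~\eqref{eqn: walk}
and~\eqref{eqn: cocycle} give
\[
a_h(0) = S_h^{-1} ( Z^h_t - Z_0 ) \to S^{-1} ( Z_t - Z_0 ) = a(0)
= E^{\wh{c}} F E_{\wh{d}} .
\]
Finally, by~\eqref{eqn: ah},
\[
E^{\wh{c}} s_h(G_h - I) E_{\wh{d}}
= e^{h \gamma} a_h(0) + h^{-1} ( e^{h \gamma} - 1 - h \gamma ) I
\to E^{\wh{c}} F E_{\wh{d}} .
\qedhere
\]
\end{proof}

\end{document}
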